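\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\an}[1]{\langle #1\rangle}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cB{{\cal B}}
\def\msq{|\overline{\cal M}|^2}

\begin{document}

\begin{center}
{\Large\bf Exact Radiation Zeros for Massive Quarks and\\[2mm]
Hard Photons in $e^+e^-$ Annihilation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For massive quarks, the planar radiation zeros of $e^+e^-\to q\bar q\gamma$ have so far been studied analytically only in an expansion in the photon energy. We solve the tree-level problem for all masses and energies. With photon exchange, the amplitudes with opposite helicities in the $q\bar q$ rest frame vanish exactly on a surface which we give in closed form. The spin-summed cross section for massive quarks never vanishes. It obeys a lower bound which, for $b$ quarks, is attained to within $1.4\%$ on that surface. For massless quarks there are exactly two zeros at every scattering angle and photon energy. We prove that $\gamma/Z$ interference removes all zeros of the spin-summed cross section, and show that for $Z$ exchange alone the massless zeros survive, out of the scattering plane, for circularly polarised photons.
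\end{abstract}

\section{Introduction}

The waves radiated by the charged particles in a collision can cancel completely at special points of phase space. These points are called {\it radiation zeros}; see Ref.~\cite{Brown} for a review.

The first examples were found in $W\gamma$ production \cite{Wgamma} and were soon explained by a general theorem \cite{BBK}. To recall its content, consider the current which governs soft photon emission,
\beq
J^\mu=\sum_n \eta_n e_n\,\frac{p_n^\mu}{p_n\cdot k}\,,
\eeq
where $k$ is the photon momentum, $e_n$ are the charges and $\eta_n=\pm1$ distinguishes initial from final particles. If all the ratios $e_n/p_n\cdot k$ are equal, $J$ does not radiate. The theorem says that the complete gauge-theory tree amplitude then vanishes too, whatever the masses and the photon energy. These {\it type 1} zeros need charges of a single sign. Heyssler and Stirling \cite{HS1} discovered {\it type 2} zeros, which occur in coplanar events and are free of this restriction. The theorem does not cover them, and in $W^+W^-\gamma$ production they are indeed filled in when the photon becomes hard \cite{SW}.

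The type 2 zeros of $e^+e^-\to q\bar q\gamma$ were found in Ref.~\cite{HS2}. They were located analytically for soft photons, with and without a quark mass, and the massless ones were followed numerically to finite photon energy. They have since been proposed as a probe of $\tau$ couplings \cite{RS}, and exact conditions for planar zeros have been derived for five-point amplitudes of {\it massless} particles \cite{HL,MSV}. For massive fermions the strongest result known to us is that of Cao and Petriello \cite{CP}. They showed that at the zeros of $e^+e^-\to\tau^+\tau^-\gamma$ the first correction to the soft limit also vanishes for opposite $\tau$ helicities, and they calculated the non-zero correction for equal helicities.

In this paper we dispense with the soft expansion. Let $E$ be the beam energy, $\omega$ and $\theta_\gamma$ the energy and polar angle of the photon, $m$ and $e_q$ the mass and charge of the quark, and $p_T$ its momentum transverse to the photon. For photon exchange we shall show that the amplitudes with opposite helicities in the $q\bar q$ rest frame vanish, to all orders in $\omega$ and $m$, in suitably oriented planar events with
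\beq
p_T+\frac{m^2}{p_T}=|e_q|\,(E-\omega)\sin\theta_\gamma\,.
\label{eq:main}
\eeq
We shall also bound the spin-summed cross section from below over the whole of phase space, and decide when it can vanish, both with and without $Z$ exchange. The answer is that at $\omega>0$ it does so only for massless quarks and pure photon exchange.

Tree amplitudes for this process have long been available, for massless \cite{Calkul} and massive \cite{BKJW} fermions; see also Ref.~\cite{CHSS} for radiative $Z$ decay. What we need is a form in which the cancellation between initial- and final-state radiation is explicit. We obtain it with the spinor basis used by Rodrigo \cite{Rodrigo}. His Eq.~(46) already gives the final-state vector current for opposite helicities in factorised form, although initial-state radiation and zeros are not considered there.

The amplitudes are derived in Section~2. Sections~3 and 4 locate the zeros for massless and massive quarks, and Section~5 establishes the lower bound. The $Z$ boson is treated in Section~6. Section~7 applies the results to $\tau$ pairs, and Section~8 contains our conclusions.

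\section{Helicity amplitudes for arbitrary photon energies}

The process of interest is
\beq
e^-(p_1)\,e^+(p_2)\longrightarrow q(p_3)\,\bar q(p_4)+\gamma(k)
\eeq
at tree level, with massless electrons. We write $P=p_1+p_2$, $Q=p_3+p_4$ and
\begin{gather}
s=P^2=4E^2,\qquad s'=Q^2=4E(E-\omega),\qquad d_n=2p_n\cdot k,\nonumber\\
\kappa=s-s'=d_1+d_2=d_3+d_4,\\
r=m^2/s',\qquad \beta=\sqrt{1-4r},\qquad \beta_\pm=(1\pm\beta)/2,\qquad \beta_+\beta_-=r.\nonumber
\end{gather}
We assume throughout that $\omega>0$, $\beta>0$ and all $d_n\neq0$. The exchanged boson enters through $\Gamma^\mu(q^2)=\gamma^\mu[G_L(q^2)P_L+G_R(q^2)P_R]$, where for electron helicity $\lambda$
\beq
G_h(q^2)=-e_q+g^e_\lambda\, g^q_h\,\chi(q^2),\qquad
\chi(q^2)=\frac{q^2}{q^2-M_Z^2+iM_Z\Gamma_Z}\,,
\label{eq:G}
\eeq
and $g^f=(T_3^f-e_f\sin^2\theta_W)/(\sin\theta_W\cos\theta_W)$. We abbreviate $G_h=G_h(s)$ and $G'_h=G_h(s')$. The $q^\mu q^\nu$ part of the $Z$ propagator drops out because the electron current is conserved.

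Following Ref.~\cite{Rodrigo} we introduce light-like vectors $\ell_3,\ell_4$ by
\beq
p_3=\beta_+\ell_3+\beta_-\ell_4,\qquad p_4=\beta_-\ell_3+\beta_+\ell_4 .
\eeq
Inside spinor brackets the labels 3 and 4 refer to these vectors. Our conventions are those of Ref.~\cite{Dixon}, so that $\an{ab}[ba]=2p_a\cdot p_b$ and $\langle a|\gamma^\mu|b]\langle c|\gamma_\mu|d]=2\an{ac}[db]$. We choose phases such that $\an{34}=[43]=\sqrt{s'}$. The solutions of the Dirac equation with definite helicity in the $q\bar q$ rest frame are then
\beq
\begin{aligned}
\bar u_-&=\sqrt{\beta_+}\,\langle3|+\sqrt{\beta_-}\,[4|\,,&\qquad
\bar u_+&=\sqrt{\beta_+}\,[3|-\sqrt{\beta_-}\,\langle4|\,,\\
v_+&=\sqrt{\beta_+}\,|4]+\sqrt{\beta_-}\,|3\rangle\,,&
v_-&=\sqrt{\beta_+}\,|4\rangle-\sqrt{\beta_-}\,|3]\,.
\end{aligned}
\label{eq:spinors}
\eeq

Take first a photon of positive helicity, $\epsilon^\mu=\langle\xi|\gamma^\mu|k]/(\sqrt2\an{\xi k})$, for which $\slashed\epsilon\slashed k=\sqrt2\,|k][k|$. The two gauge-invariant eikonal factors
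\beq
S_{ab}=\frac{1}{\sqrt2}\left(\frac{\epsilon\cdot p_a}{p_a\cdot k}-\frac{\epsilon\cdot p_b}{p_b\cdot k}\right)
\label{eq:Sdef}
\eeq
are
\beq
S_{12}=\frac{\an{12}}{\an{k1}\an{k2}}\neq0,\qquad
S_{34}=\frac{\beta\sqrt{s'}\,[3k][4k]}{d_3d_4}\,.
\label{eq:S}
\eeq
The first follows from the Schouten identity, and the second from the same identity together with $p_3\wedge p_4=\beta\,\ell_3\wedge\ell_4$. After use of the Dirac equation the Feynman diagrams add up, apart from a phase and the colour factor, to
\beq
\cM=e^3\left[\frac{1}{s'}\,L_\gamma^\mu\;\bar u\,\Gamma_\mu(s')\,v+\frac{e_q}{s}\,L^\mu H_\mu\right],
\eeq
where $L^\mu=\bar v(p_2)\gamma^\mu u(p_1)$ and
\begin{align}
L_\gamma^\mu&=\sqrt2\;\bar v(p_2)\left(S_{12}\gamma^\mu+\frac{\gamma^\mu|k][k|}{d_1}+\frac{|k][k|\gamma^\mu}{d_2}\right)u(p_1),\\
H^\mu&=\sqrt2\;\bar u\left(S_{34}\Gamma^\mu(s)+\frac{|k][k|\Gamma^\mu(s)}{d_3}+\frac{\Gamma^\mu(s)|k][k|}{d_4}\right)v .
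\end{align}

Set $(i,j)=(1,2)$ for a right-handed electron and $(2,1)$ for a left-handed one. In the former case $S_{12}[2|+[2k][k|/d_2=S_{12}\langle1|\slashed Q/\an{12}$, and the latter case is analogous. Hence
\beq
L^\mu=\frac{\langle i|\slashed P\gamma^\mu|i\rangle}{\an{ij}}\,,\qquad
L_\gamma^\mu=\sqrt2\,S_{12}\,\frac{\langle i|\slashed Q\gamma^\mu|i\rangle}{\an{ij}}\,.
\eeq
Writing $\bar u=\langle u|+[u|$ and $v=|v\rangle+|v]$, and applying the Fierz identity, we obtain
\beq
\cM=-\frac{2\sqrt2\,e^3}{\an{ij}}\,A,\qquad A=\an{iu}\,\Phi_L(v)+\an{iv}\,\Phi_R(u),
\label{eq:MA}
\eeq
where for any spinor $|\eta]$
\beq
\Phi_L(\eta)=\frac{G_L'S_{12}}{s'}\langle i|Q|\eta]
+\frac{e_qG_L}{s}\left(S_{34}\langle i|P|\eta]+\frac{\langle i|Q|k][k\eta]}{d_4}\right),
\eeq
and $\Phi_R$ follows from $L\to R$, $1/d_4\to-1/d_3$.

The two terms have different propagators. They can be combined by means of $s'\slashed P=s\slashed Q-\slashed Q\slashed k\slashed Q$, which gives
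\beq
\Phi_L(\eta)=\frac{K_L}{s'}\langle i|Q|\eta]
+\frac{e_qG_L\langle i|Q|k]}{s}\left(\frac{[k\eta]}{d_4}-\frac{S_{34}\langle k|Q|\eta]}{s'}\right)
\eeq
with
\beq
K_h=G_h'\,S_{12}+e_q\,G_h\,S_{34}\,.
\label{eq:K}
\eeq
Only $\eta=3,4$ are needed. We have $\slashed Q|3]=\sqrt{s'}\,|4\rangle$ and $\slashed Q|4]=-\sqrt{s'}\,|3\rangle$, and with $k_n=2\ell_n\cdot k$,
\beq
d_3+\beta k_4=d_4+\beta k_3=\beta_+\kappa,\qquad d_3-\beta k_3=d_4-\beta k_4=\beta_-\kappa .
\eeq
In terms of
\beq
W=\frac{e_q\,\kappa\,\langle i|Q|k]}{s\,d_3d_4}\,,\qquad
Y=W\langle i|Q|k]=W\big(\an{i3}[3k]+\an{i4}[4k]\big)
\eeq
it follows that
\beq
\begin{aligned}
\Phi_L(3)&=\frac{K_L\an{i4}}{\sqrt{s'}}-\beta_+G_LW[3k],&\quad
\Phi_L(4)&=-\frac{K_L\an{i3}}{\sqrt{s'}}-\beta_-G_LW[4k],\\
\Phi_R(3)&=\frac{K_R\an{i4}}{\sqrt{s'}}+\beta_-G_RW[3k],&
\Phi_R(4)&=-\frac{K_R\an{i3}}{\sqrt{s'}}+\beta_+G_RW[4k].
\end{aligned}
\eeq
Inserting (\ref{eq:spinors}) in (\ref{eq:MA}) now yields the four amplitudes, labelled by the quark and antiquark helicities:
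\beq
\begin{aligned}
A_{-+}&=-(\beta_+K_L+\beta_-K_R)\frac{\an{i3}^2}{\sqrt{s'}}+r(G_R-G_L)W\an{i3}[4k],\\
A_{+-}&=(\beta_-K_L+\beta_+K_R)\frac{\an{i4}^2}{\sqrt{s'}}+r(G_R-G_L)W\an{i4}[3k],\\
A_{--}&=\sqrt r\left\{-(K_L+K_R)\frac{\an{i3}\an{i4}}{\sqrt{s'}}+\beta_+W\big(G_L\an{i3}[3k]+G_R\an{i4}[4k]\big)\right\},\\
A_{++}&=\sqrt r\left\{(K_L+K_R)\frac{\an{i3}\an{i4}}{\sqrt{s'}}+\beta_-W\big(G_R\an{i3}[3k]+G_L\an{i4}[4k]\big)\right\}.
\end{aligned}
\label{eq:amps}
\eeq
The amplitudes for a photon of negative helicity follow by parity. Up to a common phase, one reverses the two helicity labels, interchanges $i\leftrightarrow j$ and $G^{(\prime)}_L\leftrightarrow G^{(\prime)}_R$, and complex conjugates the spinor brackets but not the couplings.\footnote{Exchanging angle and square spinors, and changing the sign of $|4\rangle$ and $|4]$ to restore our phase convention, maps $\bar u_\pm\to\bar u_\mp$ and $v_\pm\to-v_\mp$. There are thus no relative phases among the four amplitudes.}

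It remains to express $S_{34}/S_{12}$ and $Y$ through measurable quantities. Let $\theta_\gamma$ be measured from the $e^+$ momentum in the c.m.s.\ frame. Let $\phi$ be the azimuth of the quark about the photon direction, measured from that of the electron, and put $m_T^2=m^2+p_T^2$. Then
\beq
d_{1,2}=\tfrac12\kappa\,(1\pm\cos\theta_\gamma),\qquad d_3d_4=\kappa^2m_T^2/s' .
\eeq
In the gauge $\epsilon\cdot P=0$, Eq.~(\ref{eq:Sdef}) becomes $S_{12}=\sqrt2\,\kappa\,\epsilon\cdot p_1/(d_1d_2)$ and $S_{34}=\sqrt2\,\kappa\,\epsilon\cdot p_3/(d_3d_4)$. The momenta of the electron and the quark transverse to the photon are $E\sin\theta_\gamma$ and $p_T$. For photon helicity $\sigma=\pm1$ we therefore find
\beq
\frac{S_{34}}{S_{12}}=e^{-i\sigma\phi}\,\frac{(E-\omega)\,p_T\sin\theta_\gamma}{m_T^2}\,.
\label{eq:ratio}
\eeq
Finally $|\langle i|Q|k]|^2=s\,d_j$, so that with $\lambda=\pm1$
\beq
|Y|=\frac{|e_q|\,s'}{2m_T^2}\,(1-\lambda\sigma\cos\theta_\gamma)\neq0 .
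\label{eq:Y}
\eeq

In Sections~3--5 we keep only photon exchange, $G_h=G_h'=-e_q$. With
\beq
S=S_{12}+e_qS_{34},\qquad X=2S\an{i3}\an{i4}/\sqrt{s'},
\eeq
Eq.~(\ref{eq:amps}) reduces to
\beq
\begin{aligned}
A_{-+}&=e_qS\,\an{i3}^2/\sqrt{s'},&\qquad A_{--}&=e_q\sqrt r\,(X-\beta_+Y),\\
A_{+-}&=-e_qS\,\an{i4}^2/\sqrt{s'},& A_{++}&=-e_q\sqrt r\,(X+\beta_-Y).
\end{aligned}
\label{eq:qed}
\eeq
The two photon helicities contribute equally to the unpolarised cross section. Summing over colours and final spins and averaging over the beams,
\beq
\msq=\frac{12e^6}{s}\sum_{i=1,2}\;\sum_{h,\bar h=\pm}|A_{h\bar h}|^2 .
\label{eq:sum}
\eeq
Since $4|S|^2=-J\cdot J$, this reproduces the known result \cite{Calkul,HS2} at $m=0$.

\section{Massless quarks with hard photons}

For $m=0$ the cross section vanishes if and only if $S=0$, and by (\ref{eq:ratio}) this forces the event to be planar. To count the zeros we adopt the variables of Ref.~\cite{HS2}. We fix $x=\omega/E<1$ and the quark direction $-(\sin\Theta,0,\cos\Theta)$, with $0<\Theta<\pi$ and the positron moving along $+z$. The photon direction $(\sin\theta,0,\cos\theta)$ runs over the full circle.

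The mass-shell condition of the antiquark gives the quark energy,
\beq
E_3=\frac{E-\omega}{1-x\cos^2\frac12(\theta-\Theta)}\,.
\eeq
Along $(\cos\theta,0,-\sin\theta)$ the electron and quark momenta have the components $E\sin\theta$ and $E_3\sin(\theta-\Theta)$. Thus $S=0$ reads
\beq
\sin(\theta-\Theta)+a(\theta)\sin\theta=0,\qquad
a(\theta)=e_q\left[1-x\cos^2\tfrac12(\theta-\Theta)\right].
\label{eq:massless}
\eeq
At $x=0$ this is the soft-photon solution of Ref.~\cite{HS2}.

Dividing by $\sin\theta$, we need the roots of $f(\theta)=\cos\Theta-\sin\Theta\cot\theta+a(\theta)$. This function runs from $-\infty$ to $+\infty$ on each of the intervals $(0,\pi)$ and $(\pi,2\pi)$. At a root we have $|\sin(\theta-\Theta)|\le|a|\le|e_q|$ and
\beq
\frac{\sin^2\Theta}{\sin^2\theta}=1+a^2+2a\cos\Theta\ge(1-|e_q|)^2 .
\eeq
Therefore, for $|e_q|\le2/3$, every root satisfies
\beq
f'(\theta)=\frac{\sin\Theta}{\sin^2\theta}+\frac{e_qx}{2}\sin(\theta-\Theta)\ge1-|e_q|-\frac{e_q^2}{2}\ge\frac19 .
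\eeq
A function which can only cross zero upwards does so once on each interval. Since $a\neq0$, the roots have $p_T\neq0$ and do not coincide with a collinear singularity. We conclude that {\it there are exactly two zeros, one on each side of the beam, for every scattering angle and every photon energy.}

There is thus no critical photon energy for massless quarks. This differs from the numerical finding of Ref.~\cite{HS2} that, for $e_q=2/3$ and $\Theta=90^\circ$, zeros require $x<0.47$. In that case (\ref{eq:massless}) gives $x=(2-3\cot\theta)/(1+\sin\theta)$, and
\beq
(\sin\theta,\cos\theta,x)=\left(\tfrac{24}{25},\tfrac{7}{25},\tfrac{225}{392}\right),\qquad
\left(-\tfrac{45}{53},-\tfrac{28}{53},\tfrac{53}{60}\right)
\eeq
are explicit zeros with $x\simeq0.57$ and $0.88$, one on each branch.

\section{Massive quarks with hard photons}

Equation~(\ref{eq:qed}) shows that the opposite-helicity amplitudes remain proportional to $S$ when $m>0$. Their contribution to (\ref{eq:sum}) is
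\beq
\msq_{\rm opp}=\frac{3e^6e_q^2}{ss'}\,(-J\cdot J)\sum_{i=1,2}\;\sum_{n=3,4}(2p_i\cdot\ell_n)^2 ,
\label{eq:opp}
\eeq
where $J$ is evaluated with the exact massive momenta. The double sum is strictly positive because $p_i\cdot Q>0$. Hence {\it the opposite-helicity cross section vanishes if and only if $S=0$, for any mass and any photon energy.} No polarisation of the beams or of the photon is required.

We call the set $S=0$ the null surface $\cN$. By (\ref{eq:ratio}) it consists of the events which satisfy (\ref{eq:main}) and have $\phi=\phi_0$, where $\phi_0=0$ for $e_q<0$ and $\phi_0=\pi$ for $e_q>0$. With $p_0=|e_q|(E-\omega)\sin\theta_\gamma$, the c.m.s.\ components of the quark momentum transverse and parallel to the photon are
\beq
p_T=\frac{p_0\pm\sqrt{p_0^2-4m^2}}{2}\,,\qquad
p_L=-\frac\omega2\pm\left(E-\frac\omega2\right)\sqrt{1-\frac{p_0\,p_T}{E(E-\omega)}}\,.
\label{eq:position}
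\eeq
The two signs are independent, and $p_L$ is obtained by boosting from the $q\bar q$ rest frame and using $m_T^2=p_0p_T$.

Some consequences deserve comment.
\begin{itemize}
\item[(i)] Whenever $p_T$ is real so is $p_L$, since $p_0p_T\le p_0^2<E(E-\omega)$ for $|e_q|\le1$. Zeros therefore exist at given $\omega$ and $\theta_\gamma$ precisely when $p_0\ge2m$. The largest photon energy is
\beq
\omega_{\rm crit}=E-2m/|e_q| ,
\eeq
that is $E-6m_b$ for $b$ quarks and $E-3m_t$ for $t$ quarks. Setting $\omega_{\rm crit}=0$ recovers the critical mass of Ref.~\cite{HS2}.

\item[(ii)] As $m\to0$ the larger root for $p_T$ tends to the massless zero. The smaller one, $p_T\simeq m^2/p_0$, moves into the collinear singularity.

\item[(iii)] On $\cN$ we have $X=0$. By (\ref{eq:MA}), (\ref{eq:Y}) and (\ref{eq:qed}), the amplitudes with equal helicities $h=\bar h=\pm1$ are then exactly
\beq
|\cM(\lambda;h,h,\sigma)|=\frac{e^3e_q^2\,m}{\sqrt2\,m_T^2}\,\sqrt{\frac{s'}{s}}\;(1-h\sigma\beta)(1-\lambda\sigma\cos\theta_\gamma).
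\label{eq:residual}
\eeq
For $\omega\to0$ and $e_q=-1$ this agrees with Ref.~\cite{CP}, where $\theta_\gamma$ is measured from the electron.

\item[(iv)] Every pair produced on $\cN$ thus has equal helicities, however small the non-zero mass. At a fixed point off the massless null surface the helicities are instead opposite, with probability tending to one as $m\to0$. The zero is marked by a complete reversal of the helicity correlation.

\item[(v)] The choice of frame matters. Helicities in the $e^+e^-$ frame differ from ours by Wigner rotations, which for $\omega>0$ mix in the amplitudes (\ref{eq:residual}).
\end{itemize}

\section{The depth of the spin-summed dip}

Equation~(\ref{eq:residual}) shows that the spin-summed cross section is non-zero on $\cN$. It leaves open whether the zero has merely moved, or whether a much deeper minimum lies nearby. Both questions are answered by completing a square.

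From (\ref{eq:qed}) we have
\begin{align}
\frac{|A_{-+}|^2+|A_{+-}|^2}{e_q^2}&=\frac{|S|^2}{s'}\left(|\an{i3}|^2-|\an{i4}|^2\right)^2+\frac{|X|^2}{2}\,,\\
\frac{|A_{--}|^2+|A_{++}|^2}{e_q^2}&=2r|X|^2-2r\beta\,{\rm Re}(X^*Y)+r(1-2r)|Y|^2 .
\end{align}
Adding these and using $(1-2r)(1+4r)-2r\beta^2=1$, we obtain the identity
\beq
\sum_{h,\bar h}\frac{|A_{h\bar h}|^2}{e_q^2}=
\frac{|S|^2}{s'}\left(|\an{i3}|^2-|\an{i4}|^2\right)^2
+\frac{1+4r}{2}\left|X-\frac{2r\beta\,Y}{1+4r}\right|^2+\frac{r\,|Y|^2}{1+4r}\,.
\eeq
The first two terms are non-negative. The last contains no initial-state radiation, so that no interference can reduce it. With (\ref{eq:Y}) and (\ref{eq:sum}) it follows that {\it at every point of phase space}
\beq
\msq\;\ge\;\cB\equiv\frac{6\,e^6e_q^4\;m^2s'^2\,(1+\cos^2\theta_\gamma)}{s\,(s'+4m^2)\,m_T^4}\,.
\label{eq:bound}
\eeq
For $m>0$ the spin-summed cross section therefore has no zero at any finite photon energy, planar or otherwise. The massive zeros of Ref.~\cite{HS2} are zeros of the coefficient of $1/\omega^2$ only.

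On the null surface, on the other hand, $S=X=0$ and
\beq
\msq\Big|_{\cN}=\frac{6\,e^6e_q^4\;m^2(s'-2m^2)(1+\cos^2\theta_\gamma)}{s\,m_T^4}=(1+2r-8r^2)\,\cB .
\eeq
The condition $p_0\ge2m$ implies $r\le e_q^2/16$, and so
\beq
1\le\msq/\cB\le1+e_q^2/8\qquad\mbox{on }\cN .
\eeq
The bound is thus attained on $\cN$ to within $1.4\%$ for $d$-type quarks and $5.6\%$ for $u$-type quarks, at all energies.

\section{Radiation on and off the $Z^0$ pole}

We now restore the couplings (\ref{eq:G}). In the soft limit $G_h'=G_h$, so that $Z$ exchange does not move the zeros; it was omitted in Ref.~\cite{HS2} away from the pole. At finite $\omega$, however,
\beq
\Delta\equiv G_L'G_R-G_R'G_L=e_q\,g^e_\lambda\,(g_L^q-g_R^q)\,[\chi(s)-\chi(s')]\neq0
\eeq
for either beam helicity, because $\chi$ is one-to-one. We shall see that this excludes all zeros of the spin sum.

Consider first $m>0$, and fix the beam and photon helicities. By parity it is enough to take $\sigma=+1$. Define
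\beq
C_h=\beta K_h\frac{\an{i3}\an{i4}}{\sqrt{s'}}+r\,G_hY .
\eeq
Direct substitution of (\ref{eq:amps}) gives
\beq
\begin{aligned}
\an{i3}C_L&=\frac{\beta_-}{\sqrt r}\an{i3}A_{--}-\an{i4}A_{-+},&\quad
\an{i4}C_L&=\frac{\beta_+}{\sqrt r}\an{i4}A_{++}-\an{i3}A_{+-},\\
\an{i3}C_R&=\frac{\beta_+}{\sqrt r}\an{i3}A_{++}+\an{i4}A_{-+},&
\an{i4}C_R&=\frac{\beta_-}{\sqrt r}\an{i4}A_{--}+\an{i3}A_{+-}.
\end{aligned}
\eeq
Suppose that all four amplitudes vanish. Since $\an{i3}$ and $\an{i4}$ cannot both be zero, $C_L=C_R=0$. By (\ref{eq:K}) this means
\beq
G_h'\left\{\beta S_{12}\frac{\an{i3}\an{i4}}{\sqrt{s'}}\right\}
+G_h\left\{e_q\beta S_{34}\frac{\an{i3}\an{i4}}{\sqrt{s'}}+rY\right\}=0,\qquad h=L,R .
\eeq
As $\Delta\neq0$, both curly brackets vanish. The first gives $\an{i3}\an{i4}=0$, and the second then gives $Y=0$, contradicting (\ref{eq:Y}).

For $m=0$ the only amplitudes are $A_{-+}=-K_L\an{i3}^2/\sqrt{s'}$ and $A_{+-}=K_R\an{i4}^2/\sqrt{s'}$. Because $\Delta\neq0$ and $S_{12}\neq0$, at least one $K_h$ is non-zero. This settles the matter for non-planar events, in which neither bracket vanishes. In a planar event the ratio (\ref{eq:ratio}) is real, so that $|K_h|$ is the same for the two photon helicities. After summing over them, $|K_h|^2/s'$ is multiplied by
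\beq
w_L=(2p_i\cdot p_3)^2+(2p_j\cdot p_4)^2,\qquad w_R=(2p_i\cdot p_4)^2+(2p_j\cdot p_3)^2 .
\eeq
These weights could vanish only if both quarks, and hence the photon, were along the beam axis. We have thus shown that {\it in the Standard Model the tree-level cross section summed over final spins is strictly positive, for any quark mass, any $\omega>0$ and either electron helicity.}

For massless quarks it is easy to say what becomes of the zeros. Each of the four combinations $(\lambda,h)$ has its own complex effective charge $e_q\rho_{\lambda h}$, where $\rho_{\lambda h}=G_h/G_h'$. By (\ref{eq:ratio}), $K_h$ vanishes at
\beq
p_T=|e_q\,\rho_{\lambda h}|\,(E-\omega)\sin\theta_\gamma,\qquad \phi=\phi_0+\sigma\arg\rho_{\lambda h}\,,
\label{eq:Zzero}
\eeq
which is physical when $p_T^2\le E(E-\omega)$. The common zero thus splits into one for each helicity amplitude. For planar events the unpolarised result can be written
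\beq
\msq=\frac{6e^6}{ss'}\Big(\sum_{\lambda,h}w_h|G_h'|^2\Big)
\left\{|S_{12}+e_q\,\overline{\rho}\,S_{34}|^2+e_q^2\,|S_{34}|^2\;\overline{|\rho-\overline\rho|^2}\right\},
\eeq
where on the right a bar denotes the average over $(\lambda,h)$ with weights $w_h|G_h'|^2$. The mean of $\rho$ displaces the dip, and its variance fills it in.

On the $Z^0$ pole it is a good approximation to drop photon exchange. Then $\Delta=0$, and at $\sqrt s=M_Z$ all four combinations share the value
\beq
\rho=\frac{\chi(s)}{\chi(s')}=\frac{E}{E-\omega}\left(1+\frac{2i\omega}{\Gamma_Z}\right).
\eeq
In this approximation the cross section for unpolarised beams, unpolarised massless quarks and a photon of helicity $\sigma$ vanishes at
\beq
p_T=|e_q|\,E\sin\theta_\gamma\sqrt{1+\frac{4\omega^2}{\Gamma_Z^2}}\,,\qquad
\phi=\phi_0+\sigma\arctan\frac{2\omega}{\Gamma_Z}\,.
\eeq
The finite lifetime of the $Z$ is known to suppress the interference between initial- and final-state radiation \cite{JW}, and this removes the zero of the unpolarised cross section \cite{HS2}. We now see that the zeros for the two circular polarisations persist and rotate out of the plane in opposite senses. At $\omega=\Gamma_Z/2$, for example, each has turned by $45^\circ$.

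\section{An application to $\tau^+\tau^-\gamma$ production}

The natural place to look for the zero of (\ref{eq:opp}) is $\tau$ pair production far below the $Z^0$ pole, where photon exchange dominates and the decays analyse the spins. Our formulae apply with $e_q=-1$ and without the colour factor 3. They can be compared with the full tree-level calculation which Cao and Petriello \cite{CP} carried out numerically at $\sqrt s=10.58$~GeV and $\omega=0.5$~GeV.

With the $\tau^-$ at $80^\circ$ from the electron beam, these authors find minima of the cross section at photon angles of about $90.3^\circ$ and $122^\circ$. The $\tau\gamma$ opening angles are thus $10.3^\circ$ and $42^\circ$. At these photon angles Eq.~(\ref{eq:position}), with the smaller and the larger root for $p_T$ respectively, gives $(p_T,p_L)=(0.79,4.40)$~GeV and $(3.01,3.37)$~GeV. The corresponding opening angles are $10.2^\circ$ and $41.8^\circ$.

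The main observation of Ref.~\cite{CP} is that the three final spins approach a Greenberger--Horne--Zeilinger state near the zero at $\theta_\gamma\simeq90^\circ$. Equation~(\ref{eq:qed}) and its parity image determine the state on $\cN$ exactly. For beam helicity $\lambda$, and with a suitable choice of phase for the photon states,
\begin{align}
|\psi\rangle\;\propto\;{}&(1-\lambda\cos\theta_\gamma)\,|+\rangle_\gamma\big(\beta_+|{--}\rangle+\beta_-|{++}\rangle\big)\nonumber\\
&+(1+\lambda\cos\theta_\gamma)\,|-\rangle_\gamma\big(\beta_-|{--}\rangle+\beta_+|{++}\rangle\big).
\end{align}
At $\theta_\gamma=90^\circ$ each $\tau$ is unpolarised, and so has concurrence 1 with the other two particles. The two normalised pair states have overlap $(1-\beta^2)/(1+\beta^2)$, so that the concurrence of the photon with the pair is $c=2\beta/(1+\beta^2)$. The measure $F_3$ used in Ref.~\cite{CP} is the area of the triangle formed by these three concurrences, in units of the equilateral triangle of unit side. Hence
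\beq
F_3=c\,\sqrt{(4-c^2)/3}\,.
\eeq
At the above energies $\beta^2=0.875$ and $F_3=0.9985$, which is the value obtained there numerically near this zero.

\section{Conclusions}

Planar radiation zeros are not protected by the theorem which makes the classical zeros exact, and their fate for massive particles and hard photons has to be found by other means. We have determined it for $e^+e^-\to q\bar q\gamma$ at tree level. With photon exchange the zero is exact for opposite helicities in the pair rest frame. It lies on the surface (\ref{eq:main}) and exists up to $\omega=E-2m/|e_q|$. Equal helicities turn the zero of the spin-summed cross section into a dip, whose depth is fixed by the nearly saturated bound (\ref{eq:bound}). When both $\gamma$ and $Z$ are exchanged the spin sum has no zero even for massless quarks, but the individual massless amplitudes still vanish at (\ref{eq:Zzero}).

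We have not included loop corrections, further radiation or detector resolution, all of which can be expected to soften these features. The reversal of the $\tau$ helicity correlation needs neither polarised beams nor photon polarimetry, and a simulation including the $\tau$ decays would show whether it can be measured.

\end{document}
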